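\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Zt}{\widetilde{\mathcal{Z}}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\lora}{\longrightarrow}
\newcommand{\ovl}{\overline}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
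\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pwf}{pwf}

\begin{document}
\title{Negative Calabi--Yau discrete cluster categories\\ via two Yoneda formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Franchini's theorem that the infinite discrete symmetric Nakayama representations stabilise to a $(-1)$-Calabi--Yau triangulated category modelled by arcs of an $\infty$-gon. The indecomposable objects, the Frobenius property, the geometric model and Serre duality are all obtained from two formulas for the morphisms out of and into a string.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A $\Hom$-finite triangulated category with shift $\Sigma$ is $w$-Calabi--Yau ($w$-CY) if there are bifunctorial isomorphisms $D\Hom(M,N)\cong\Hom(N,\Sigma^wM)$. Two families of examples can be described completely by arcs of an $\infty$-gon. The discrete cluster categories $\C_m$ of Igusa and Todorov \cite{IT} are $2$-CY, and their $\infty$-gon $\Zc_m$ has $m$ accumulation points. The categories $\T_w$ generated by a $w$-spherical object \cite{HJ,HJY,KYZ} allow other values of $w$, but have only one accumulation point.

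Franchini \cite{F} constructed categories $\C_{-1,m}$ with $w=-1$ and $m$ arbitrary. The construction starts from the category $\Rep^{\pwf}(S^1,\ka)$ of continuous Nakayama representations of Rock and Zhu \cite{RZ}, and selects a subcategory $\rep(\Zc_m,\ka)$ of piecewise constant representations. We reprove the three theorems stated in the introduction of \cite{F}, over any field and for any $m\geq1$. The first two describe this subcategory.

\begin{introtheorem}[Proposition \ref{prop hom} and Theorem \ref{thm decomposition}]\label{intro 1}
The subcategory $\rep(\Zc_m,\ka)$ of $\Rep^{\pwf}(S^1,\ka)$ is Krull--Schmidt and closed under kernels, cokernels and extensions. Its indecomposable objects are classified by the intervals $(a,b]$ with $a\in\Zc_m$, $b\in\Zc_m+2\pi\Z$ and $a<b\leq a^++2\pi$. The $\Hom$-spaces between them have dimension at most two, and have bases indexed by overlaps of the intervals.
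\end{introtheorem}

\begin{introtheorem}[Theorems \ref{thm frobenius} and \ref{thm uniserial}]\label{intro 2}
The category $\rep(\Zc_m,\ka)$ is Frobenius, and the projective cover of the simple object at $z\in\Zc_m$ is also its injective envelope. The subobjects of an indecomposable object form an at most countable chain, which is its only composition series.
\end{introtheorem}

The main theorem concerns the stable category $\C_{-1,m}$ of $\rep(\Zc_m,\ka)$.

\begin{introtheorem}[Propositions \ref{prop arcs} and \ref{prop stable hom}, Theorems \ref{thm cy} and \ref{thm m=1}]\label{intro 3}
The triangulated category $\C_{-1,m}$ is Krull--Schmidt and $(-1)$-CY. Its indecomposable objects are classified by the arcs of $\Zc_m$ which join an even point to an odd point. The $\Hom$-space between two of them is $\K$ or $0$, according to the cyclic order of the endpoints. For $m=1$ there is a triangle equivalence $\C_{-1,1}\simeq\T_{-1}$.
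\end{introtheorem}

The proof in \cite{F}, the only earlier one known to us, starts from the Hanson--Rock decomposition theorem for representations of the circle \cite{HR}. It proceeds through case analyses of $\Hom$-hammocks, of compositions of morphisms and of extensions, and it uses almost split triangles to treat $m=1$. We need none of these steps. Instead, Lemma \ref{lemma yoneda} describes the morphisms between the string $M_{a,b}$ of the interval $(a,b]$ and an \emph{arbitrary} object $N$:
\[
\Hom(M_{a,b},N)\cong\Ker\big(N(a^+)\to N(b^+)\big),\qquad
\Hom(N,M_{a,b})\cong D\Coker\big(N(a)\to N(b)\big).
\]
Together, these formulas split a string off any non-zero $N$. The first one computes all $\Hom$-spaces, before and after stabilising. For the longest strings the right-hand sides become $N(a^+)$ and $DN(a^+)$. Their exactness gives the Frobenius property, and their duality gives the CY property, with the Serre functor identified on morphisms as well as on objects. We quote only the standard facts on stable categories and the uniqueness theorem which characterises $\T_{-1}$. Both are also used in \cite{F}.

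The statements, the categories and the labelling by arcs are Franchini's, and our techniques have well-known sources. Working on the universal cover of the circle follows \cite{IT,RZ}; for $N$ a string, the first formula amounts to the $\Hom$ formula of \cite[Section 2.2]{RZ}. Splitting off a longest string is the usual proof of the Jordan normal form, and a reduction to finitely many points is used for big tubes in \cite{vR}. The passage from a duality on projectives to Serre duality is the classical proof of the Auslander--Reiten formula for symmetric algebras \cite[Chapter IV]{ARS}; see \cite{AR} and \cite[Proposition 2.16]{K} for the setting of dualising varieties.

\section{Background}

Throughout, $\K$ is a field, $D=\Hom_\K(-,\K)$, and subcategories are full.

\subsection{Frobenius categories}\label{section frobenius}

An abelian category is \emph{Frobenius} if it has enough projectives and enough injectives and these two classes agree. Its \emph{stable category} is the quotient by the morphisms which factor through a projective; we write $\sHom$ for its morphism spaces. This is an algebraic triangulated category in which short exact sequences give triangles, and $\Sigma^{-1}M$ is the kernel of an epimorphism from a projective onto $M$, see \cite[Chapter I]{H}. If the Frobenius category is $\Hom$-finite and Krull--Schmidt, then so is the stable category. The latter is then idempotent complete, and its isoclasses of indecomposables are those of the non-projective indecomposables.

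We write $\thick(G)$ for the smallest triangulated subcategory containing $G$ and closed under summands.

\begin{theorem}[{\cite[Theorem 2.1]{KYZ}}]\label{thm kyz}
Let $\T$ be an idempotent complete $\K$-linear algebraic triangulated category. Suppose that $\T=\thick(G)$, where $\bigoplus_n\Hom(G,\Sigma^nG)\cong\K[s]/(s^2)$ with $\deg s=-1$. Then $\T$ is triangle equivalent to the perfect derived category of $\K[s]/(s^2)$ with zero differential.
\end{theorem}

The category determined by these hypotheses is $\T_{-1}$, see \cite{HJY}.

\subsection{Representations of $S^1$}

We describe a \emph{representation} $N$ of $S^1=\R/2\pi\Z$ by its lift to $\R$. It consists of vector spaces $N(t)$ and linear maps $N(s,t)\colon N(s)\to N(t)$, for real $s\leq t$, which form a functor on $(\R,\leq)$ and are unchanged when $2\pi$ is added to all arguments. Morphisms are $2\pi$-periodic natural transformations. For instance, the maps $N(t,t+2\pi)$ form an endomorphism $\om$ of $N$. We call $N$ \emph{pointwise finite} if every $N(t)$ is finite dimensional, and \emph{constant} on an interval $J$ if $N(s,t)$ is invertible for all $s\leq t$ in $J$.

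The \emph{string} $\ovl M_U$ of a bounded interval $U\subseteq\R$ is given by
\[
\ovl M_U(t)=\bigoplus_{u\in U\cap(t+2\pi\Z)}\K e_u,\qquad \ovl M_U(s,t)\,e_u=e_{u+t-s}.
\]
We write $e_u^*$ for the dual basis, and put $e_u=0$ and $e_u^*=0$ for $u\notin U$. A \emph{translate} always means a translate by a multiple of $2\pi$. We identify $\ovl M_U$ with $\ovl M_{U+2\pi}$ through $e_u\mapsto e_{u+2\pi}$.

\subsection{The $\infty$-gon and its Nakayama representations}

Fix $0=p_1<\dots<p_{m+1}=2\pi$, and in each $(p_i,p_{i+1})$ an increasing sequence, labelled by $\Z$, which converges to both ends. The union of these $m$ copies of $\Z$ is $\Zc_m$. Put $\Zt=\Zc_m+2\pi\Z$. Each $z\in\Zt$ has a successor $z^+$ and a predecessor $z^-$, and
\[
\nu z=z^++2\pi
\]
defines an order automorphism of $\Zt$. Define $\ka$ by $t+\ka(t)=\nu z$ for $t\in[z,z^+)$, and by $\ka(t)=2\pi$ at the accumulation points of $\Zt$. Then $\ka$ is $2\pi$-periodic and $t+\ka(t)$ is non-decreasing.

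\begin{definition}[\cite{RZ,F}]\label{def rep}
The category $\Rep^{\pwf}(S^1,\ka)$ consists of the pointwise finite representations all of whose indecomposable summands are strings $\ovl M_U$ with $\sup U\leq\inf U+\ka(\inf U)$. Its subcategory $\rep(\Zc_m,\ka)$ consists of the objects which are constant on every $(z,z^+]$, $z\in\Zt$, and on a neighbourhood of every accumulation point.
\end{definition}

\section{Morphisms and indecomposable objects}

In this section we prove Theorem \ref{intro 1}. We work in a category $\A$ defined by relations, which turns out to be $\rep(\Zc_m,\ka)$.

A \emph{grid} for a representation $N$ is a set $F=F_0+2\pi\Z$, with $F_0\subseteq\Zc_m$ finite and non-empty, such that $N$ is constant on $(a,b]$ whenever $a<b$ are consecutive in $F$. Only finitely many points of $\Zc_m$ avoid given neighbourhoods of the accumulation points. Hence the constancy conditions of Definition \ref{def rep} say exactly that $N$ has a grid. Summands inherit the grid, so by induction on $\sum_{t\in F_0}\dim N(t)$, a pointwise finite representation with a grid is a finite direct sum of indecomposables.

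Let $\A$ be the category of pointwise finite representations $N$ which have a grid and satisfy
\begin{equation}\label{eq relation}
N(z,\nu z)=0\quad\text{for all }z\in\Zt.
\end{equation}
Any two objects of $\A$ have a common grid. Thus $\A$ is closed under finite direct sums, kernels and cokernels, and is abelian. Put
\[
\I=\{(a,b]\mid a,b\in\Zt,\ a<b\leq\nu a\}.
\]
For $(a,b]\in\I$ the string $M_{a,b}=\ovl M_{(a,b]}$ lies in $\A$, with grid $\{a,b\}+2\pi\Z$. We write $P_a=M_{a,\nu a}$, $S_a=M_{a,a^+}$ and $M_{a,a}=0$.

\subsection{The Yoneda formulas}

\begin{lemma}\label{lemma yoneda}
For $(a,b]\in\I$ there are isomorphisms, natural in $N\in\A$,
\begin{align*}
\Hom(M_{a,b},N)&\cong\Ker N(a^+,b^+), & f&\mapsto f(e_{a^+}),\\
\Hom(N,M_{a,b})&\cong D\Coker N(a,b), & g&\mapsto e_b^*g.
\end{align*}
\end{lemma}
\begin{proof}
A morphism $f$ amounts to a family of vectors $v_t=f(e_t)\in N(t)$, for $t>a$, such that $N(s,t)v_s=v_t$ and such that $v_t=0$ for $t>b$. As $N$ is constant on $(a,a^+]$, each choice of $v_{a^+}$ extends uniquely to a family satisfying the first condition. As $N$ is constant on $(b,b^+]$, the second condition is then equivalent to $v_{b^+}=0$.

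A morphism $g$ amounts to a family of functionals $\xi_t=e_t^*g\in DN(t)$, for $t\leq b$, such that $\xi_tN(s,t)=\xi_s$ and such that $\xi_t=0$ for $t\leq a$. Each choice of $\xi_b$ extends uniquely to a family satisfying the first condition. The second condition is then equivalent to $\xi_bN(a,b)=0$.
\end{proof}

If $(a,b],(c,d]\in\I$ and $c\leq a<d\leq b$, then $e_t\mapsto e_t$ defines the \emph{standard morphism} $M_{a,b}\to M_{c,d}$. In the language of \cite{RZ,F}, these inequalities say that the left intersection $(c,d]\cap_L(a,b]$ is non-empty.

\begin{proposition}\label{prop hom}
Let $(a,b],(c,d]\in\I$. The standard morphisms given by the translates $(c',d']$ of $(c,d]$ with $c'\leq a<d'\leq b$ form a basis of $\Hom(M_{a,b},M_{c,d})$. This space has dimension at most one, with the exception of $\End(P_a)=\K1\oplus\K\om$, where $\om^2=0$.
\end{proposition}
\begin{proof}
The basis of $M_{c,d}(a^+)$ consists of the vectors $e_{a^+}$ of those translates $(c',d']$ which contain $a^+$, that is, which satisfy $c'\leq a<d'$. The map $M_{c,d}(a^+,b^+)$ kills the ones with $d'\leq b$ and sends the others to distinct basis vectors. So Lemma \ref{lemma yoneda} gives the first claim.

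Since $d\leq\nu c$, two different translates contain $a^+$ only if they are $(a,\nu a]$ and $(a-2\pi,a^+]$. Both contribute exactly when $b=\nu a$, and then they give $1$ and $\om$. Finally, $\om^2=0$ because $\nu a-a<4\pi$.
\end{proof}

In particular, $\End(M_{a,b})$ is local, and its non-invertible elements kill $e_b$.

\subsection{The Krull--Schmidt property}

\begin{theorem}\label{thm decomposition}
We have $\A=\rep(\Zc_m,\ka)$. This category is $\Hom$-finite, Krull--Schmidt, and closed under kernels, cokernels and extensions in $\Rep^{\pwf}(S^1,\ka)$. The assignment $(a,b]\mapsto M_{a,b}$ is a bijection from $\I$ modulo translation to the isoclasses of its indecomposable objects.
\end{theorem}
\begin{proof}
Let $N\in\A$ be indecomposable with grid $F$. Consider the pairs $a<b$ in $F$ with $N(a^+,b)\neq0$. Since $N\neq0$, some pair of consecutive points qualifies. By \eqref{eq relation} for $z=a^+$, all such pairs satisfy $b\leq\nu a$, so there are finitely many up to translation. Choose one with $b-a$ maximal. Then
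\[
N(a,b)=0\quad\text{and}\quad N(a^+,b^+)=0,
\]
since otherwise we could move $a$ to the previous point of $F$, or $b$ to the next one. Pick $v\in N(a^+)$ and $\xi\in DN(b)$ with $\xi N(a^+,b)v=1$. Lemma \ref{lemma yoneda} turns them into morphisms $f\colon M_{a,b}\to N$ and $g\colon N\to M_{a,b}$ with $e_b^*gf(e_b)=1$. Hence $gf$ is invertible and $N\cong M_{a,b}$. It follows that $\A$ is $\Hom$-finite, Krull--Schmidt and contained in $\rep(\Zc_m,\ka)$.

The isoclass of $M_{a,b}$ determines $(a,b]$ up to translation. Indeed, the translates of $a$ are the points $z\in\Zt$ for which $M_{a,b}(z,z^+)$ is not surjective, and $b$ is the largest $t$ with $M_{a,b}(a^+,t)\neq0$.

Now let $N\in\rep(\Zc_m,\ka)$. It has a grid, so it is a finite direct sum of strings as in Definition \ref{def rep}. Therefore $N(s,t)=0$ whenever $t>s+\ka(s)$. Given $z\in\Zt$, take $s\in(z^-,z)$. Then $N(s,z)$ is invertible and $s+\ka(s)=z+2\pi<\nu z$, so $N(z,\nu z)=0$ and $N\in\A$. Lastly, by the Five Lemma, a common grid for the outer terms of a short exact sequence is a grid for the middle term. This gives closure under extensions.
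\end{proof}

\section{Projective-injective objects and uniseriality}

We prove Theorem \ref{intro 2}. For points $a\leq c\leq b\leq\nu a$ of $\Zt$, the vectors $e_t$ with $t>c$ span a subobject of $M_{a,b}$, and we have an exact sequence
\begin{equation}\label{eq ses}
0\lora M_{c,b}\lora M_{a,b}\lora M_{a,c}\lora0.
\end{equation}

\begin{theorem}\label{thm frobenius}
The category $\A$ is Frobenius, and its indecomposable projective-injective objects are the $P_z$ with $z\in\Zc_m$. The object $P_z$ is both the projective cover and the injective envelope of $S_z$.
\end{theorem}
\begin{proof}
By \eqref{eq relation}, Lemma \ref{lemma yoneda} for $b=\nu a$ reads
\begin{equation}\label{eq yoneda projective}
\Hom(P_a,N)\cong N(a^+),\qquad\Hom(N,P_a)\cong DN(\nu a)=DN(a^+).
\end{equation}
Both functors are exact in $N$, so $P_a$ is projective and injective. By \eqref{eq ses}, each $M_{a,b}$ is a quotient of $P_a$ and a subobject of $P_{\nu^{-1}b}$. These have local endomorphism rings, so they are its projective cover and its injective envelope. If $M_{a,b}$ is projective or injective, it is therefore isomorphic to one of them. For $S_z$ they are $P_z$ and $P_{z-2\pi}=P_z$.
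\end{proof}

Objects of $\A$ may have infinite length. By a \emph{composition series} we mean a maximal chain of subobjects.

\begin{theorem}\label{thm uniserial}
The subobjects of $M_{a,b}$ in $\A$ are the $M_{c,b}$ with $c\in\Zt$ and $a\leq c\leq b$. They form the unique composition series of $M_{a,b}$. It is at most countable, and its consecutive quotients $M_{c,b}/M_{c^+,b}=S_c$ are simple.
\end{theorem}
\begin{proof}
By Theorem \ref{thm frobenius}, a subobject is a finite sum of images of non-zero morphisms $P_c\to M_{a,b}$. By Proposition \ref{prop hom}, after translating $c$, such a morphism is an isomorphism or a multiple of a standard morphism. Its image is then $M_{a,b}$ or $M_{c,b}$. These subobjects are nested, so the sum is one of them, or zero. This proves the first claim, and the others follow from it.
\end{proof}

\section{A negative CY triangulated category}

We prove Theorem \ref{intro 3}. By Section \ref{section frobenius}, the stable category $\C_{-1,m}$ of $\A$ is triangulated, $\Hom$-finite and Krull--Schmidt. Its indecomposable objects are the $M_{a,b}$ with $a<b\leq a+2\pi$, up to translation, and \eqref{eq ses} gives
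\begin{equation}\label{eq shift}
\Sigma^{-1}M_{a,b}\cong M_{b,\nu a}.
\end{equation}

\subsection{Geometric model}

A point $z\in\Zt$ is \emph{even} or \emph{odd} according to its label $n$ in its copy of $\Z$. Let $\delta z$ be the point with label $2n$ in the same copy. An \emph{admissible arc} is a pair $x=(x_1,x_2)$ of points of $\Zc_m$ of opposite parity with $x_1>x_2$.

\begin{proposition}\label{prop arcs}
Send $M_{a,b}$ to the arc whose endpoints are $\alpha=\delta a$ and $\beta=(\delta b)^-$ modulo $2\pi$. This is a bijection from the isoclasses of indecomposable objects of $\C_{-1,m}$ to the admissible arcs, under which $\Sigma(x_1,x_2)=(x_1^-,x_2^-)$.
\end{proposition}
\begin{proof}
The maps $a\mapsto\alpha$ and $b\mapsto\beta$ are increasing bijections from $\Zt$ onto the even and the odd points respectively. They commute with translation, and $a<b$ is equivalent to $\alpha<\beta$. So $a<b\leq a+2\pi$ becomes $\alpha<\beta<\alpha+2\pi$. Up to translation, such a pair is the same as an even point and an odd point of $\Zc_m$. By \eqref{eq shift}, the endpoints of $\Sigma^{-1}M_{a,b}$ are $\delta b=\beta^+$ and $(\delta\nu a)^-=\alpha^++2\pi$.
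\end{proof}

\begin{proposition}\label{prop stable hom}
For admissible arcs $x$ and $y$, the space $\sHom(x,y)$ is one-dimensional in the following two cases and is zero otherwise.
\begin{enumerate}
\item[(i)] $y_2\leq x_2<y_1\leq x_1$, and $x_1,y_1$ have the same parity.
\item[(ii)] $x_2<y_2\leq x_1<y_1$, and $x_1,y_1$ have opposite parity.
\end{enumerate}
\end{proposition}

These two cases are the hammocks $H^+(x)$ and $H^-(\Sigma^{-1}x)$ of \cite{F}.

\begin{proof}
Let $x$ and $y$ correspond to $M_{a,b}$ and $N=M_{a',b'}$. A morphism $M_{a,b}\to N$ factors through a projective if and only if it extends to the injective envelope $P_{\nu^{-1}b}$. As $(\nu^{-1}b)^+=b-2\pi$, Lemma \ref{lemma yoneda} gives
\[
\sHom(M_{a,b},N)\cong\Ker N(a^+,b^+)\,/\,\Img N(b-2\pi,a^+).
\]
At most one translate of $(a',b']$ contains $a^+$. If none does, the quotient is zero. Otherwise we may assume that $a'\leq a<b'$ and $N(a^+)=\K e_{a^+}$. The vector $e_{a^+}$ lies in the kernel exactly when $b'\leq b$, and outside the image exactly when $b-2\pi\leq a'$. Thus the quotient has dimension at most one, and it is non-zero if and only if, after translating $(a',b']$, we have $a'\leq a<b'\leq b\leq a'+2\pi$. In terms of endpoints this reads
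\[
\alpha<\beta'\leq\beta<\alpha'+2\pi\leq\alpha+2\pi.
\]
Cut the circle into the segments $(x_2,x_1]$ and $(x_1,x_2+2\pi]$. The inequalities say that, for $i=1,2$, the segment ending at $x_i$ contains the endpoint of $y$ with the parity of $x_i$. This is (i) if the endpoint in $(x_2,x_1]$ is $y_1$, and (ii) if it is $y_2$.
\end{proof}

\subsection{CY property}

\begin{theorem}\label{thm cy}
There is an isomorphism $\sHom(N,\Sigma^{-1}M)\cong D\sHom(M,N)$, natural in $M,N\in\C_{-1,m}$. Thus $\C_{-1,m}$ is $(-1)$-CY.
\end{theorem}

We first check that the duality in \eqref{eq yoneda projective} is also natural in the projective object.

\begin{lemma}\label{lemma symmetric}
There is an isomorphism $\Hom(N,Q)\cong D\Hom(Q,N)$, natural in $N\in\A$ and in the projective object $Q\in\A$.
\end{lemma}
\begin{proof}
Define $\Tr(\lambda+\mu\om)=\mu$ on $\End(P_a)$. Write each projective $Q$ as a direct sum of objects $P_a$ with $a\in\Zc_m$, and extend $\Tr$ to $\End(Q)$ by summing over the diagonal entries. Consider the pairing
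\[
\Hom(Q,N)\times\Hom(N,Q)\lora\K,\qquad(f,g)\longmapsto\Tr(gf).
\]
For $Q=P_a$ we have $\Tr(gf)=e_{\nu a}^*gf(e_{a^+})$. Under \eqref{eq yoneda projective} this is the evaluation pairing of $N(a^+)$ with its dual. By additivity the pairing is perfect for every $Q$, and it is clearly natural in $N$.

Naturality in $Q$ follows once $\Tr(hk)=\Tr(kh)$ for all $h\colon P_c\to P_a$ and $k\colon P_a\to P_c$ with $a\leq c$ in $\Zc_m$. If $a=c$, this holds because $\End(P_a)$ is commutative. If $a<c$, then $h$ and $k$ are multiples of the standard morphisms $P_c\to P_a$ and $P_a=P_{a+2\pi}\to P_c$, whose composite in either order is $\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cy}]
Choose an exact sequence of projectives $Q_1\to Q_0\to Q_{-1}$ whose second map has image $M$. Then the first map has image $\Sigma^{-1}M$. By Lemma \ref{lemma symmetric}, the complexes
\begin{gather*}
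\Hom(Q_{-1},N)\lora\Hom(Q_0,N)\lora\Hom(Q_1,N),\\
\Hom(N,Q_1)\lora\Hom(N,Q_0)\lora\Hom(N,Q_{-1})
\end{gather*}
are dual, and hence so are their middle homologies. In the first complex, the cycles are the morphisms $M\to N$, and the boundaries are those which extend to the injective $Q_{-1}$. So its homology is $\sHom(M,N)$. In the second, the cycles are the morphisms $N\to\Sigma^{-1}M$, and the boundaries are those which lift to the projective $Q_1$. So its homology is $\sHom(N,\Sigma^{-1}M)$.

These identifications are natural in $N$. A morphism $u\colon M\to M'$ is induced by a chain map $Q_\bullet\to Q'_\bullet$, and this chain map restricts to $\Sigma^{-1}u$ on $\Sigma^{-1}M$. Naturality in $M$ therefore follows from naturality in $Q$ in Lemma \ref{lemma symmetric}.
\end{proof}

\subsection{The case $m=1$}

\begin{theorem}\label{thm m=1}
There is a triangle equivalence $\C_{-1,1}\simeq\T_{-1}$.
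\end{theorem}
\begin{proof}
We verify the hypotheses of Theorem \ref{thm kyz}. Name the points of $\Zc_1$ by their labels, and let $G$ be the arc $(1,0)$. Then $\Sigma^nG=(1-n,-n)$. By Proposition \ref{prop stable hom}, $\sHom(G,\Sigma^nG)$ is $\K$ for $n=0,-1$ and is zero otherwise. So the graded endomorphism algebra of $G$ is $\K[s]/(s^2)$ with $\deg s=-1$.

The simple objects of $\A$ correspond to the arcs $(2n+1,2n)$, which are shifts of $G$. By \eqref{eq ses}, $\thick(G)$ therefore contains $M_{a,b}$ whenever $a$ and $b$ lie in the same copy of $\Z$ in $\Zt$. Now let $M_{a,b}$ be any non-projective indecomposable. Since $m=1$, the points $a$ and $\nu a$ lie in consecutive copies of $\Z$, so $b$ shares a copy with one of them. Hence $M_{a,b}$ or $\Sigma^{-1}M_{a,b}\cong M_{b,\nu a}$ lies in $\thick(G)$, and $\thick(G)=\C_{-1,1}$.
\end{proof}

This completes the proof of Theorem \ref{intro 3}.

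\begin{remark}
The almost split sequences found in \cite{F} were not needed above, but they too follow from Proposition \ref{prop hom}. For $M_{a,b}$ non-projective, the standard morphisms, with one sign changed, form an exact sequence
\[
0\lora M_{a,b}\lora M_{a^-,b}\oplus M_{a,b^-}\lora M_{a^-,b^-}\lora0,
\]
which does not split by Theorem \ref{thm decomposition}. A non-zero non-invertible morphism from $M_{a,b}$ to an indecomposable object is a multiple of a standard morphism $M_{a,b}\to M_{c,d}$ with $c<a$ or $d<b$. It factors through $M_{a^-,b}$ in the first case and through $M_{a,b^-}$ in the second. So the sequence is almost split, and so is the triangle it induces in $\C_{-1,m}$.
\end{remark}

\begin{thebibliography}{KYZ}

\bibitem[AR]{AR} M. Auslander and I. Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974), 306--366.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

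\bibitem[F]{F} S. Franchini, \emph{Negative Calabi--Yau discrete cluster categories via Nakayama representations and persistence theory}, arXiv:2508.13137.

\bibitem[HR]{HR} E. J. Hanson and J. D. Rock, \emph{Decomposition of pointwise finite-dimensional $\mathbb{S}^1$ persistence modules}, J. Algebra Appl. 23 (2024).

\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[HJ]{HJ} T. Holm and P. J{\o}rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. 270 (2012), 277--295.

\bibitem[HJY]{HJY} T. Holm, P. J{\o}rgensen and D. Yang, \emph{Sparseness of t-structures and negative Calabi--Yau dimension in triangulated categories generated by a spherical object}, Bull. London Math. Soc. 45 (2013), 120--130.

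\bibitem[IT]{IT} K. Igusa and G. Todorov, \emph{Cluster categories coming from cyclic posets}, Comm. Algebra 43 (2015), 4367--4402.

\bibitem[KYZ]{KYZ} B. Keller, D. Yang and G. Zhou, \emph{The Hall algebra of a spherical object}, J. London Math. Soc. 80 (2009), 771--784.

\bibitem[K]{K} Y. Kimura, \emph{Singularity categories of derived categories of hereditary algebras are derived categories}, arXiv:1702.04550.

\bibitem[RZ]{RZ} J. D. Rock and S. Zhu, \emph{Continuous Nakayama representations}, arXiv:2207.03908.

\bibitem[vR]{vR} A.-C. van Roosmalen, \emph{Hereditary uniserial categories with Serre duality}, arXiv:1011.6077.

\end{thebibliography}

\end{document}
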